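\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Sharp Lorentz Invariant Bounds on the Quantum Potential and Orbital
Angular Momentum of Localized Matter Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lorentz covariant quantum 4-potential and its scalar counterpart $V^2$ have
previously been calculated for Hermite-Gaussian solutions of the Klein-Gordon
equation. Here the restriction to particular modes is removed and three sharp
bounds are proved. First, the space-time integral of $|\Psi|^2V^2$ is at least
$3\pi\hbar/4$ for every normalized positive-energy wave packet with a smooth,
rapidly decreasing momentum amplitude. The constant is independent of the
nonzero rest mass and of the shape and size of the packet. It is attained
exactly when the nodes of $\Psi$ in complex space-time form a null surface.
Second, every Bateman-Hillion beam of finite width and energy obeys an exact
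sum rule that gives the bound $\pi\hbar/2$, and all the beams that attain it
are determined. Third, an optimal inequality gives the amount of quantum
4-potential that a beam needs in order to carry a given orbital angular
momentum (OAM). The known energy formula for Hermite-Gaussian modes is
recovered as a case of equality in a bound that holds for all profiles.
\end{abstract}

\maketitle

\section*{I. Introduction}

A matter wave that has been focused spreads again. Its quantum potential is
large near the focus and dies away on either side. A tighter focus makes the
potential stronger but also shorter lived. The product of strength and
duration is an action, and one may ask whether a suitably shaped wave can make
this action arbitrarily small. It will be shown here that it cannot, and the
least possible value will be found.

Ducharme and da Paz \cite{DP} described the localization of a relativistic
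beam by a quantum 4-potential $U_\mu$ and an associated scalar $V^2$, where
$V^2/2m_0$ reduces to the Bohm potential \cite{Bohm} in the non-relativistic
limit. They evaluated both for the Hermite-Gaussian modes of a Bateman-Hillion
beam, obtained the energy of each mode and observed that OAM comes entirely
from $U_\mu$. Their picture is that a localized particle always has quantum
potential. The aim of this paper is to turn that picture into inequalities
that hold for arbitrary waves and cannot be improved.

Later relativistic work has mostly concerned particular families of solutions.
These include Bateman-Hillion solutions of the Dirac equation \cite{DPH} and
fully localized vortex packets \cite{BB,Karlovets}. General results are known
in the non-relativistic and paraxial theories. There the mean Bohm potential
is proportional to the Fisher information of the probability density
\cite{Hall}, and inequalities of Cram\'er-Rao type bound it at each instant by
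covariances of the state \cite{NF,BC}. These bounds depend on the state. For
the Hermite-Gaussian mode $(m,n)$, integrating the bound set by the beam width
gives an action $\pi\hbar/[2(1+m+n)]$, which tends to zero for high modes. A
state-independent bound on the product of the position and momentum Fisher
informations was suggested in \cite{Hall}, but it is false \cite{Plastino}.
The Gouy phase of Gaussian modes has been related to transverse momentum
\cite{FW} and to the Bohm potential \cite{Moya}, and the divergence of a
paraxial beam has been bounded below by its OAM \cite{Vallone}.

The main result of this paper is that a normalized positive-energy packet of a
massive Klein-Gordon particle satisfies, in units $\hbar=c=1$,
\begin{equation}\label{main}
\int|\Psi|^2V^2\,d^4x
=-\int\partial_\mu|\Psi|\,\partial^\mu|\Psi|\,d^4x\;\geq\;\frac{3\pi}{4}.
\end{equation}
No paraxial or non-relativistic approximation is made. Neither integrand has a
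fixed sign, so even the positivity of the integral is not evident. To our
knowledge neither eq.~(\ref{main}) nor its counterparts for beams and for the
Schr\"odinger equation have been given before.

The proof continues the wave function to complex space-time, as in the work of
Kaiser \cite{Kaiser}. The new step is to show that the action, as a function
of the imaginary coordinates, obeys a linear equation with a source of one
sign that lies on the nodes of the continued wave. For beams this is a heat
equation, and the argument becomes a monotonicity proof of the general kind
used for Strichartz norms in \cite{BBCH}. For packets it is a wave equation,
which will be solved with the kernels of Riesz \cite{Riesz}.

Sec.~II defines the potentials for an arbitrary wave and shows that their
action is finite. Sec.~III derives the equations for the action. They are
solved for beams in Sec.~IV and for packets in Sec.~V. Sec.~VI treats energy
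and OAM, and Sec.~VII collects the results.

\section*{II. Quantum Potential}

Let $\Psi=Re^{\imath S}$, with $R=|\Psi|$, be a solution of
\begin{equation}\label{KG}
(\Box+m_0^2)\Psi=0,\qquad \Box=\partial_t^2-\nabla^2,\qquad m_0>0,
\end{equation}
and let $P_\mu$ be its expected 4-momentum. In \cite{DP} the quantum
4-potential is read off from the particle current
$j_\mu=(P_\mu/m_0+U_\mu)R^2$. This prescription applies to any solution.
Together with the real part of eq.~(\ref{KG}) it gives
\begin{equation}\label{UV}
m_0U_\mu=-\partial_\mu S-P_\mu,\qquad
V^2\equiv(P+m_0U)^2-m_0^2=\frac{\Box R}{R}.
\end{equation}
The last expression is de Broglie's relativistic quantum potential
\cite{deBroglie}. In spite of the notation, $V^2$ can be negative.

Nodes cause no difficulty. If $\Psi$ is locally in the Sobolev space $H^1$,
then $\partial R=\Re(\bar\Psi\partial\Psi)/R$ away from the nodes, and
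$\partial R=\partial\Psi=0$ almost everywhere on them \cite{LL}. It follows
that
\begin{equation}\label{dia}
|\partial_\mu R|\leq|(\hat p_\mu-a)\Psi|,\qquad
\hat p_\mu=\imath\partial_\mu,
\end{equation}
for each $\mu$ and any real function $a$. It also follows, by dominated
convergence along subsequences, that the map $\Psi\mapsto R$ is continuous in
$H^1$. Below, $\|\cdot\|$ is the $L^2$ norm over space or momentum and $C$
denotes various constants. The function $\chi$ is smooth and nonincreasing,
equal to $1$ on $[0,1]$ and to $0$ beyond $2$.

A general Bateman-Hillion beam has the form
\begin{equation}\label{beam}
\Psi=\psi(x_1,x_2,T)\exp\left[-\frac{\imath}{2}
\left(P_+(t-x_3)+m_0^2T\right)\right],\qquad T=\frac{t+x_3}{P_+},
\end{equation}
with constant $P_+>0$. Eq.~(\ref{KG}) then becomes, without approximation,
\begin{equation}\label{par}
2\imath\,\partial_T\psi+\nabla^2\psi=0,
\end{equation}
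where $\nabla$ is transverse. The beam is taken to have $\|\psi\|=1$ and
finite width and energy. This means that
$\|\psi_0\|_\Sigma^2=\|\psi_0\|^2+\|\nabla\psi_0\|^2+\|\mathbf x\psi_0\|^2$ is
finite for the profile $\psi_0$ at $T=0$. Averages are taken over a
cross-section with weight $R^2$, as in \cite{DP}. Since $V^2=-\nabla^2R/R$ for
a beam, we have
\begin{equation}\label{Gamma}
F(T)\equiv\langle V^2\rangle=\int|\nabla R|^2d^2x,\qquad
\Gamma\equiv\int_{-\infty}^{+\infty}F\,dT .
\end{equation}
For rough profiles the gradient integral defines the average. The proper time
of a particle with $E+p_3=P_+$ is $m_0T$, so $\Gamma/2$ is the action of
$V^2/2m_0$. Using eq.~(\ref{dia}) with $a=0$ and with $a=\pm x_i/T$, and the
conservation of $\mathbf x-T\hat{\mathbf p}$, gives
\begin{equation}\label{beamdecay}
F(T)\leq\min\left(\|\nabla\psi_0\|^2,\;T^{-2}\|\mathbf x\psi_0\|^2\right).
\end{equation}
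Hence $\Gamma\leq2\|\psi_0\|_\Sigma^2$ for any normalization, and $\Gamma$ is
continuous in this norm by dominated convergence.

For a Hermite-Gaussian mode of waist $w_0$, eq.~(\ref{UV}) reproduces the
result of \cite{DP},
\begin{equation}\label{HG}
V^2=4\left[\frac{1+m+n}{w^2}-\frac{x_1^2+x_2^2}{w^4}\right],\qquad
w^2=w_0^2+\frac{4T^2}{w_0^2}.
\end{equation}
Since $\langle x_1^2+x_2^2\rangle=(1+m+n)w^2/2$, this gives $F=2(1+m+n)/w^2$
and $\Gamma=(1+m+n)\pi$, the total Gouy phase of the mode. The vanishing of
expectation values stated in the preprint of \cite{DP} therefore holds for
$U_\mu$ but not for $V^2$.

A wave packet in $d=1$, $2$ or $3$ space dimensions will mean
\begin{equation}\label{packet}
\Psi(x)=\int f(\mathbf p)e^{-\imath p\cdot x}d\mu,\qquad
d\mu=\frac{d^dp}{(2\pi)^d2\omega},\qquad N=\int|f|^2d\mu,
\end{equation}
where $p^0=\omega=\sqrt{\mathbf p^2+m_0^2}$ and $f\neq0$ is a Schwartz
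function. Here $N$ is the usual Klein-Gordon norm. Eq.~(\ref{UV}) gives
$R^2V^2=\frac12\Box R^2-\partial_\mu R\,\partial^\mu R$. The first term
integrates to zero at each time, because $\int R^2d^dx$ is constant for a
positive-energy wave. The action of the quantum potential is therefore
\begin{equation}\label{A}
\mathcal A\equiv\int dt\int R^2V^2d^dx
=-\int\partial_\mu R\,\partial^\mu R\;d^{d+1}x .
\end{equation}
The ratio $\mathcal A/N$ is unchanged by a rescaling of $x$, so we set $m_0=1$
whenever packets are discussed.

It remains to show that the last integral converges absolutely, which also
makes it Lorentz invariant. Put $\varphi=f/2\omega$ and let $|\partial R|$ be
the Euclidean length of the space-time gradient. We shall prove that for every
$s>0$
\begin{equation}\label{decay}
\|\partial R(t)\|\leq\frac{C\,B_s}{(1+|t|/s)^{3/4}},\qquad
B_s=\frac{\|\varphi\|+\|\nabla\varphi\|}{s}
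+\big\||\mathbf p|\,\omega^{39}\varphi\big\|,
\end{equation}
where $C$ depends only on $d$. The exponents are not optimal but they suffice.

Let $b(\mathbf p)$ be any of $p_1,\dots,p_d,\omega-1$, so that
$|b|\leq|\mathbf p|$. By eq.~(\ref{dia}) it is enough to bound
$\|[b(\hat{\mathbf p})-a]\Psi\|$ for some real $a$. For $|t|\leq s$ take
$a=0$. For $|t|>s$ put $\Lambda=(|t|/s)^{1/52}$ and regard
$\vartheta(\mathbf v)=b\,\chi(\omega/\Lambda)$ as a function of the velocity
$\mathbf v=\mathbf p/\omega$, extended by zero to $|\mathbf v|\geq1$. Since
$\omega=(1-\mathbf v^2)^{-1/2}\leq2\Lambda$ on its support, its derivatives of
order $j$ are bounded by $C\Lambda^{1+2j}$. Taking $j\leq6$ shows that
\begin{equation}\label{theta}
\vartheta(\mathbf v)=\int\tilde\vartheta(\mathbf k)
e^{\imath\mathbf k\cdot\mathbf v}d^dk,\qquad
\int(|\mathbf k|+|\mathbf k|^2)|\tilde\vartheta|\,d^dk\leq C\Lambda^{13}.
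\end{equation}
Multiplication by $e^{\imath\mathbf k\cdot\mathbf x/t}$ shifts the momentum by
$\mathbf k/t$. The Hessian of $\omega$ has norm at most $1$, so
$|t\omega(\mathbf p-\mathbf k/t)-t\omega(\mathbf p)+\mathbf k\cdot\mathbf v|
\leq\mathbf k^2/2|t|$. Consequently
\begin{equation}\label{shift}
\big\|(e^{\imath\mathbf k\cdot\mathbf x/t}
-e^{\imath\mathbf k\cdot\hat{\mathbf v}})\Psi\big\|
\leq\frac{C}{|t|}\left(|\mathbf k|\,\|\nabla\varphi\|
+\mathbf k^2\|\varphi\|\right).
\end{equation}
Now choose $a=\vartheta(\mathbf x/t)$. Eqs.~(\ref{theta}) and (\ref{shift})
bound $[\vartheta(\hat{\mathbf v})-a]\Psi$, while $b-\vartheta$ vanishes for
$\omega\leq\Lambda$. This gives
\begin{equation}
\|[b(\hat{\mathbf p})-a]\Psi\|\leq
\frac{C\Lambda^{13}}{|t|}(\|\varphi\|+\|\nabla\varphi\|)
+C\Lambda^{-39}\big\||\mathbf p|\,\omega^{39}\varphi\big\|
=C\left(\frac{s}{|t|}\right)^{3/4}B_s,
\end{equation}
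which proves eq.~(\ref{decay}).

\section*{III. Complex Nodes}

A packet extends to a holomorphic function of $z=x-\imath y$, where $y$ lies
in the open forward light cone. At fixed $y$ it is again a packet, with
amplitude $fe^{-p\cdot y}$. Its action and norm will be written
$\mathcal A(y)$ and $N(y)$. Define
\begin{equation}\label{q}
\Omega=\partial_\mu\Psi\,\partial^\mu\Psi,\qquad
q=\Omega\frac{\bar\Psi}{\Psi}+\partial_\mu\Psi\,\overline{\partial^\mu\Psi}
=2\,\partial_\mu R\,(\partial^\mu R+\imath R\,\partial^\mu S),
\end{equation}
where $R$ and $S$ are differentiated with respect to $x$. The function $q$ is
defined almost everywhere and is locally bounded. It satisfies
$\int\Re q\,d^{d+1}x=-2\mathcal A(y)$.

Let $\bar\Box$ be the wave operator formed from
$\partial/\partial\bar z=\frac12(\partial_x-\imath\partial_y)$. Holomorphic
factors pass through this operator, so $\bar\Box+m_0^2$ annihilates the second
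term of $q$. In the first term replace $\bar\Psi/\Psi$ by
$\bar\Psi^2/(R^2+\epsilon)$. The chain rule and the conjugate of
eq.~(\ref{KG}) give
\begin{equation}\label{reg}
(\bar\Box+m_0^2)\frac{\Omega\bar\Psi^2}{R^2+\epsilon}
=\frac{2\epsilon^2|\Omega|^2}{(R^2+\epsilon)^3}
-\frac{m_0^2\,\epsilon\,\Omega\bar\Psi^2}{(R^2+\epsilon)^2}.
\end{equation}
As $\epsilon\to0$ the left side converges as a distribution. The last term is
bounded by $m_0^2|\Omega|$ and tends to zero pointwise. The remaining term is
nonnegative, so its limit is a nonnegative measure $\nu$. Thus
\begin{equation}\label{local}
(\bar\Box+m_0^2)\,q=\nu\geq0,\qquad \nu=\pi|\Omega|^2\delta^2(\Psi),
\end{equation}
where the last expression abbreviates this limit and $\delta^2$ is the delta
function of the complex plane. The sign is definite although the metric is
not.

The condition for $\nu$ to vanish is geometrical. Outside a subset of complex
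codimension two, the nodal set is locally a smooth surface $g=0$, and
$\Psi=g^nh$ with $dg\neq0$ and $h\neq0$. We call the nodal set \emph{null} if
$\partial_\mu g\,\partial^\mu g=0$ at all these points, and an empty set
counts as null. For $n\geq2$ the condition is automatic, as the coefficient of
$g^{n-2}$ in the wave equation shows. If it fails at a point, then $n=1$ and
$\Omega\neq0$ there, so $\Psi$ is a local coordinate and $\nu\neq0$. If it
holds everywhere, then $\Omega/\Psi$ is holomorphic near the smooth points,
and hence everywhere, since singularities of codimension two are removable. In
that case $\bar\Box+m_0^2$ annihilates both terms of $q$. It is concluded that
$\nu=0$ if and only if the nodal set is null.

For a beam, $\psi$ extends to all complex $\mathbf z=\mathbf x-\imath\mathbf y$
and to $\tau=T-\imath s$ with $s>0$. This multiplies the Fourier transform
$\tilde\psi(\mathbf k)$ of the profile by
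$\exp(\mathbf k\cdot\mathbf y-s\mathbf k^2/2)$. Let $\Gamma(s,\mathbf y)$ be
the value of $\Gamma$ for the resulting unnormalized beam. Define $\Omega$ and
$q$ by eq.~(\ref{q}) with $\psi$ and the Euclidean transverse product. The
same calculation, now without the last term of eq.~(\ref{reg}), gives
\begin{equation}\label{localbeam}
(-2\imath\,\partial_{\bar\tau}+\nabla_{\bar z}^2)\,q=\nu\geq0 .
\end{equation}
Here $\nu=0$ if and only if $\nabla g\cdot\nabla g=0$ on the nodal set.

The next step is to integrate over the real coordinates. Test
eq.~(\ref{local}) against $\chi(|t|/L)\chi(|\mathbf x|/L')\phi(y)$, where
$\phi\geq0$ is smooth and has compact support in the open cone. Since
$|q|\leq2|\partial R||\partial\Psi|$, eq.~(\ref{decay}) shows that
$\int|q|d^dx$ is bounded and tends to zero as $|t|\to\infty$, uniformly on the
support of $\phi$. Terms containing a derivative of the spatial cutoff
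therefore vanish as $L'\to\infty$. Terms containing a derivative of the time
cutoff are then at most $CL^{-1}\int_{L<|t|<2L}|q|$, and vanish as
$L\to\infty$. What is left of the operator is $m_0^2-\frac14\Box_y$, which is
real, so we may take the real part. By monotone convergence the right side
tends to $\int\phi\,d\Theta$, where $\Theta$ denotes $\nu$ integrated over the
real coordinates. Eq.~(\ref{localbeam}) is treated in the same way using
eq.~(\ref{beamdecay}). The results, in the sense of distributions, are
\begin{align}
(\Box_y-4m_0^2)\,\mathcal A(y)&=2\Theta\geq0&&\text{for packets},
\label{waveA}\\
\left(\partial_s+\tfrac14\nabla_y^2\right)\Gamma(s,\mathbf y)
&=-\tfrac12\Theta\leq0&&\text{for beams}.\label{heat}
\end{align}

\section*{IV. Bateman-Hillion Beams}

Eq.~(\ref{heat}) can be integrated using the heat kernel
$h_s=e^{-\mathbf y^2/s}/\pi s$. Let
$M(s)=\int h_s\Gamma(s,\mathbf y)d^2y$, and write $\Gamma[\cdot]$ for $\Gamma$
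as a functional of the Fourier transform of the profile. Putting
$\mathbf y=-\sqrt s\,\boldsymbol\eta$ and
$\gamma(\mathbf k)=\pi^{-1/2}e^{-\mathbf k^2/2}$ gives
\begin{equation}\label{M}
M(s)=\int\Gamma\big[\tilde\psi(\mathbf k)\,
\gamma(\boldsymbol\eta+\sqrt s\,\mathbf k)\big]d^2\eta
=\int\Gamma\big[\gamma(\mathbf k)\,
\tilde\psi(\boldsymbol\eta+\mathbf k/\sqrt s)\big]d^2\eta .
\end{equation}
The second form follows from the first by a shift and a dilation of
$\mathbf k$ and a rescaling of $\boldsymbol\eta$. The shift and the dilation
are the Galilean and scaling symmetries of eq.~(\ref{par}), and both preserve
$\Gamma/\|\psi\|^2$.

The two forms give the two limits of $M$. The norm $\|\cdot\|_\Sigma$ is
unchanged by Fourier transformation. If it is finite for $f_1$ and $f_2$, then
\begin{equation}
\lim_{\lambda\to0}\int\big\|f_1(\mathbf k)
[f_2(\boldsymbol\eta+\lambda\mathbf k)-f_2(\boldsymbol\eta)]
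\big\|_\Sigma^2\,d^2\eta=0 .
\end{equation}
This is because translations are continuous in $L^2$, and the term in which
$f_2$ is differentiated has norm $\lambda\|f_1\|\|\nabla f_2\|$. Since
$\Gamma$ is continuous and bounded by $2\|\cdot\|_\Sigma^2$, dominated
convergence yields
\begin{equation}\label{limits}
M(0^+)=\Gamma,\qquad
M(\infty)=\Gamma[\gamma]=\int\frac{dT}{1+T^2}=\pi .
\end{equation}
The same bound shows that $M$ is locally bounded.

The kernel satisfies $\partial_sh_s=\frac14\nabla_y^2h_s$, so eq.~(\ref{heat})
gives $M'=-\frac12\int h_s\Theta\,d^2y$ as a distribution in $s$. To justify
the integration by parts, insert $\chi(|\mathbf y|/L)$. On compact ranges of
$s$ the error is at most $C\int_{|\mathbf y|>L}h_s\Gamma\,d^2y\,ds$, which
tends to zero. Eq.~(\ref{limits}) now leads to the exact sum rule
\begin{equation}\label{sumrule}
\Gamma=\pi+\int_0^\infty\frac{ds}{2s}\int e^{-\mathbf y^2/s}\,
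|\nabla\psi\cdot\nabla\psi|^2\,\delta^2(\psi)\;d^2x\,d^2y\,dT\;\geq\;\pi .
\end{equation}
The action $\Gamma/2$ of every beam is therefore at least $\pi/2$. The
argument works in any dimension $d$, with $\Gamma[\gamma]=d\pi/2$. It thus
also shows that the Bohm potential $Q$ of a free Schr\"odinger particle in a
pure state of finite width and energy obeys
$\int\langle Q\rangle dt\geq d\pi\hbar/4$.

The sum rule can be checked on the Hermite-Gaussian mode $(1,0)$ with
$w_0^2=2$. Its only node is $z_1=0$, where its normalized $z_1$ factor has a
derivative of squared modulus $2\pi^{-1/2}|1+\imath\tau|^{-3}$. The $z_2$
factor integrates to $1$ against the one-dimensional heat kernel. The nodal
term is therefore
\begin{equation}
\int_0^\infty\frac{ds}{\sqrt s}\int\frac{dT}{[(1+s)^2+T^2]^{3/2}}
=\int_0^\infty\frac{2\,ds}{\sqrt s\,(1+s)^2}=\pi,
\end{equation}
in agreement with the value $\Gamma=2\pi$ found from eq.~(\ref{HG}).

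We next find all beams with $\Gamma=\pi$, that is, all beams with a null nodal
set. Put $\zeta_\pm=z_1\pm\imath z_2$ and
$\partial_\pm=\partial/\partial\zeta_\pm$. The null condition reads
$\partial_+g\,\partial_-g=0$. On each connected smooth piece of the nodal set
one factor vanishes identically and so is divisible by $g$. One of
$\partial_\pm\ln\psi$ is then holomorphic there. Hence
$\alpha=-\partial_+\partial_-\ln\psi$ is holomorphic near all smooth points,
and therefore everywhere. Fix $\tau$ and place the origin at a point where
$\psi\neq0$. Then
\begin{equation}
\frac{\psi(\zeta_+,\zeta_-)\,\psi(0,0)}{\psi(\zeta_+,0)\,\psi(0,\zeta_-)}
=\exp\left(-\int_0^{\zeta_+}\!\!\int_0^{\zeta_-}\alpha\right).
\end{equation}
The Schwarz inequality gives $|\psi|\leq Ce^{\mathbf y^2/2s}$. On each complex
line through the origin the left side is thus a zero-free entire quotient of
functions of order at most two. By Hadamard's theorem the exponent is a
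polynomial of degree at most two, so $\alpha$ depends only on $\tau$.

Eq.~(\ref{par}) can be written
$\imath\partial_\tau\ln\psi=2\alpha-2(\partial_+\ln\psi)(\partial_-\ln\psi)$.
Applying $\partial_+\partial_-$ gives
\begin{equation}
(\partial_+^2\ln\psi)(\partial_-^2\ln\psi)
=\frac{\imath}{2}\frac{d\alpha}{d\tau}-\alpha^2 .
\end{equation}
At a fixed $\tau=\tau_0$ the first factor depends only on $\zeta_+$ and the
second only on $\zeta_-$. Either both are constant or one vanishes
identically. In the first case $\psi$ is the exponential of a quadratic
polynomial, and by Fourier transformation so is $\psi_0$.

In the second case suppose that $\partial_-^2\ln\psi=0$. Then
$(\partial_-+\alpha\zeta_+-\beta)\psi=0$ at $\tau_0$, with constants $\alpha$
and $\beta$. The operators $\partial_-$ and $\zeta_++2\imath\tau\partial_-$
map solutions to solutions, and a square integrable solution that vanishes at
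$\tau_0$ vanishes identically. Hence
\begin{equation}\label{ann}
\big\{[1+2\imath\alpha(\tau-\tau_0)]\partial_-+\alpha\zeta_+-\beta\big\}\psi=0
\end{equation}
for all $\tau$, including $\tau=0$. The coefficient of $\partial_-$ cannot
vanish there, since $\psi_0\neq0$. Solving this Cauchy-Riemann equation, and
allowing for the mirror case, gives
\begin{equation}\label{spiral}
\psi_0=G(x_1\pm\imath x_2)
\exp\left[-\alpha_0(x_1^2+x_2^2)+\beta_0(x_1\mp\imath x_2)\right]
\end{equation}
with $G$ entire. Square integrability requires $\Re\alpha_0>0$.

Conversely, a Gaussian has no nodes. A profile (\ref{spiral}) with the upper
signs obeys eq.~(\ref{ann}) with $\tau_0=0$, $\alpha=\alpha_0$ and
$\beta=\beta_0$. Since $1+2\imath\alpha_0\tau\neq0$ for $s>0$, it has
$\partial_-\psi=0$ at every node, so its nodal set is null. The lower signs
follow by reflection.

It is thus established that $\Gamma=\pi$ exactly for the Gaussian beams,
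including astigmatic ones, and for the beams (\ref{spiral}). Up to a
displacement and a tilt, the latter are the spiral beams of Abramochkin and
Volostnikov \cite{AV}. That they share one value of $\Gamma$ can also be seen
from an identity of Carlen \cite{Carlen}. They include the Laguerre-Gaussian
modes of radial index zero and any OAM.

\section*{V. Wave Packets}

Eq.~(\ref{waveA}) will be integrated inward from large timelike $y$, where
every packet becomes a non-relativistic Gaussian. Recall that $m_0=1$.

The function $\mathcal A(y)$ is continuous on the closed cone. This follows
from the continuity of $\Psi\mapsto R$ on finite time intervals, with
eq.~(\ref{decay}) controlling the tails. Also
$p\cdot y\geq y^0(\omega-|\mathbf p|)\geq y^0/2\omega$, so that
$e^{-p\cdot y}\leq C_n(\omega/y^0)^n$ for every $n$. Eq.~(\ref{decay}) with
$s=1$ then shows that $\mathcal A(y)$ decreases faster than any power of
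$y^0$.

A finer estimate is needed deep inside the cone. Write $y=su$, with
$u\cdot u=1$ and $s\geq1$, and evaluate $\mathcal A(su)$ in the rest frame of
$u$. The amplitude there is $f_u(\mathbf p)e^{-s\omega}$, where $f_u$ is the
boosted amplitude and $f_u(0)=f(\mathbf u)$. A momentum of energy $\omega$ in
this frame has energy at least $u^0/2\omega$ in the original frame, and the
entries of the boost are at most $u^0$. Hence
\begin{equation}\label{fu}
|f_u|+|\nabla f_u|\leq C\omega^3(u^0)^{-2}.
\end{equation}
Introduce the scaled variables and the normalizing factor
\begin{equation}
\mathbf p=\frac{\mathbf k}{\sqrt s},\qquad \mathbf x=\sqrt s\,\mathbf X,\qquad
t=sT,\qquad Z(s)=\int e^{-2s\omega}d\mu .
\end{equation}
The quantity $s(\omega-1)=\mathbf k^2/(1+\omega)$ lies between
$\mathbf k^2/(2+|\mathbf k|)$ and $\mathbf k^2/2$, and tends to the latter as
$s\to\infty$. It follows that $s^{d/2}e^{2s}Z$ is bounded above and below and
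tends to $\pi^{d/2}/[2(2\pi)^d]$. Since
$|\nabla e^{-s\omega}|\leq\sqrt s\,|\mathbf k|e^{-s\omega}$, it also follows
from eq.~(\ref{fu}) that $sB_s^2\leq CZ(u^0)^{-4}$. Eq.~(\ref{decay}) becomes
\begin{equation}\label{major}
\frac sZ\,\|\partial R(sT)\|^2\leq\frac{C}{(u^0)^4(1+|T|)^{3/2}},
\end{equation}
where $C$ is controlled by finitely many Schwartz seminorms of $f$. The right
side is integrable with respect to $dT\,d\mu(u)$.

Let $\psi_s=(2/Z)^{1/2}s^{d/4}e^{\imath t}\Psi$. Its Fourier transform in
$\mathbf X$ is proportional to
$\omega^{-1}f_u\exp[-(1+\imath T)s(\omega-1)]$. At fixed $T$ and $u$,
dominated convergence shows that $\psi_s$ tends in $H^1$ to $f(\mathbf u)$
times the normalized Gaussian with transform
$\pi^{-d/4}e^{-(1+\imath T)\mathbf k^2/2}$, while $\|\partial_T\psi_s\|$ stays
bounded. Therefore
\begin{equation}
-\frac sZ\int\partial_\mu R\,\partial^\mu R\,d^dx
=\frac12\int\left[\big|\nabla_X|\psi_s|\big|^2
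-\frac1s\big(\partial_T|\psi_s|\big)^2\right]d^dX
\;\longrightarrow\;\frac{d\,|f(\mathbf u)|^2}{4(1+T^2)} .
\end{equation}
Integrating over $T$ and $u$ with the majorant (\ref{major}) gives
\begin{equation}\label{asym}
\lim_{s\to\infty}\frac1{Z(s)}\int\mathcal A(su)\,d\mu(u)=\frac{d\pi}4N .
\end{equation}

This limit must now be carried back to $y=0$. The retarded fundamental
solution $D_1$ of $\Box$ is supported in the closed forward cone. It equals
$1/2$, $1/(2\pi\sqrt{y^2})$ and $\delta(y^2)/2\pi$ for $d=1$, $2$ and $3$. It
is a nonnegative measure in these dimensions, which is why we have taken
$d\leq3$. Its convolution powers for $j\geq2$ are the Riesz kernels
\cite{Riesz}
\begin{equation}\label{riesz}
D_j=c_j\,s^{2j-d-1},\qquad
\frac1{c_j}=\pi^{(d-1)/2}\,2^{2j-1}(j-1)!\left(j-\tfrac{d+1}2\right)!,\qquad
4^j\int e^{-2y^0}D_j\,d^{d+1}y=1,
\end{equation}
where $s=\sqrt{y^2}$ inside the cone.

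Consider $4^j\int\mathcal B\,D_j\,d^{d+1}y$ with
$\mathcal B=\mathcal A-\frac{d\pi}4Ne^{-2y^0}$. The volume element is
proportional to $s^dds\,d\mu(u)$, and $\int e^{-2su^0}d\mu(u)=Z(s)$. By the
normalization in eq.~(\ref{riesz}), the region $s>s_0$ contributes at most
$\sup_{s>s_0}|Z^{-1}\int\mathcal B(su)d\mu(u)|$ in absolute value. This is
small for large $s_0$ by eq.~(\ref{asym}). The region $s\leq s_0$ contributes
at most $4^jc_js_0^{2j-d-1}\int|\mathcal B|d^{d+1}y$, which tends to zero as
$j\to\infty$. Hence
\begin{equation}\label{rlimit}
\lim_{j\to\infty}4^j\int\mathcal A\,D_j\,d^{d+1}y=\frac{d\pi}4N .
\end{equation}
Taking $s_0=1$ shows that this sequence is bounded uniformly when $f$ ranges
over a bounded set of Schwartz functions.

Since $\Theta$ is only a measure, it is convenient to smooth
eq.~(\ref{waveA}). Let $\varrho\geq0$ be smooth, with unit integral and
compact support in the open cone. Put
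$\mathcal A_\varrho(y)=\int\mathcal A(y+y')\varrho(y')d^{d+1}y'$, and define
$N_\varrho$ and $\Theta_\varrho$ likewise. Then $\mathcal A_\varrho$ is smooth
near the closed cone, all its derivatives decrease rapidly there, and
$\Box\mathcal A_\varrho=4\mathcal A_\varrho+2\Theta_\varrho$. The relation
$\Box D_1=\delta$ gives
\begin{equation}
\mathcal A_\varrho(y)=\int(4\mathcal A_\varrho+2\Theta_\varrho)(y+y')\,
D_1(y')\,d^{d+1}y' .
\end{equation}
Iterating this equation $J$ times leads to
\begin{equation}
\mathcal A_\varrho(0)=4^J\int\mathcal A_\varrho D_J\,d^{d+1}y
+2\sum_{j=1}^J4^{j-1}\int\Theta_\varrho D_j\,d^{d+1}y .
\end{equation}
Apply eq.~(\ref{rlimit}) to the amplitudes $fe^{-p\cdot y'}$ with $y'$ in the
support of $\varrho$. These form a bounded set, so the limit can be taken
under the integral over $y'$. The result is the relativistic sum rule
\begin{equation}\label{relsum}
\mathcal A_\varrho(0)=\frac{d\pi}4N_\varrho(0)
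+2\sum_{j=1}^\infty4^{j-1}\int\Theta_\varrho D_j\,d^{d+1}y .
\end{equation}
Every term of the series is nonnegative. Letting the support of $\varrho$
shrink to the origin, we conclude that every wave packet satisfies
\begin{equation}\label{bound}
\mathcal A\geq\frac{d\pi}{4}N,\qquad d=1,2,3 .
\end{equation}
The case $d=3$ is eq.~(\ref{main}). The case $d=2$ describes a beam of sharp
axial momentum $p_3$, for which $m_0^2$ is replaced by $m_0^2+p_3^2$.

If $\nu=0$, eq.~(\ref{relsum}) gives equality in eq.~(\ref{bound}).
Conversely, Fatou's lemma applied to the term $j=2$ gives
$\mathcal A-\frac{d\pi}4N\geq8\int D_2\,d\Theta$, and $D_2$ is positive in the
open cone. Equality therefore holds if and only if the nodal set of
$\Psi(x-\imath y)$, with $y$ in the open forward cone, is null.

Such packets exist. For $t_0>0$ and integer $l\geq0$, the amplitude
$f=(p_1+\imath p_2)^le^{-t_0\omega}$ gives
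\begin{equation}\label{extremal}
\Psi\propto(x_1+\imath x_2)^l\,
\frac{K_\lambda(\varsigma)}{\varsigma^\lambda},\qquad
\varsigma^2=(t_0+\imath t)^2+\mathbf x^2,\qquad\lambda=l+\frac{d-1}2,
\end{equation}
with $l=0$ if $d=1$. These are the packets of Kaiser \cite{Kaiser} for $l=0$,
and the vortex packets of \cite{Karlovets} otherwise; see also \cite{BB}. At
complex points $\varsigma^2=y'^2-x^2+2\imath x\cdot y'$, where
$y'=y+(t_0,\mathbf 0)$ is timelike. If this number is real then $x^2\leq0$, so
it is positive. Hence $\Re\varsigma>0$, where the Macdonald function
$K_\lambda$ has no zeros \cite{Watson}. The nodal set is thus either empty or
the null plane $z_1+\imath z_2=0$. The bound is attained for every $l$ and
every $t_0$, including packets much smaller than the Compton wavelength.

The constant can be verified directly for $d=2$ and $l=0$. Here
$\Psi=e^{-\varsigma}/\varsigma$, $f=4\pi e^{-t_0\omega}$ and
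$N=2\pi e^{-2t_0}/t_0$. Eq.~(\ref{A}) is equivalent to
$\mathcal A=\frac12\int R^2\,\Re\,\Box\ln\Psi\,d^3x$, and
$\Box\ln\Psi=2/\varsigma+1/\varsigma^2$. Writing $\varsigma=a+\imath b$, with
$a\geq t_0$, the volume element is $2\pi|\varsigma|^2da\,db/t_0$. This gives
\begin{equation}
\mathcal A=\frac\pi{t_0}\int_{t_0}^\infty e^{-2a}da\int_{-\infty}^{+\infty}
\left[\frac{2a}{a^2+b^2}+\frac{a^2-b^2}{(a^2+b^2)^2}\right]db
=\frac{\pi^2e^{-2t_0}}{t_0}=\frac\pi2N,
\end{equation}
as required.

\section*{VI. Energy and Orbital Angular Momentum}

We return to the beams (\ref{beam}). On these functions
$\hat E+\hat p_3=P_+$ and
$\hat E-\hat p_3=(m_0^2+\hat{\mathbf p}_\perp^2)/P_+$. Multiplying the two
expectation values gives
\begin{equation}\label{energy}
E^2=\mathbf P^2+m_0^2+\Delta^2,\qquad\Delta^2=F+W,\qquad
W=m_0^2\langle\mathbf U^2\rangle=-m_0^2\langle U_\mu U^\mu\rangle .
\end{equation}
Here $\Delta^2$ is the variance of the transverse momentum and
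$m_0\mathbf U=\nabla S-\mathbf P_\perp$ is the transverse part of the quantum
4-potential. The splitting of $\Delta^2$ is the familiar one \cite{Hall} that
follows from $|\nabla\psi|^2=|\nabla R|^2+R^2|\nabla S|^2$. The last equality
holds because $U^0+U^3=0$. Since $\Delta$ is constant and $F\to0$ in the far
field, eq.~(\ref{sumrule}) also states that
\begin{equation}
\int_{-\infty}^{+\infty}[W(\infty)-W(T)]\,dT\geq\pi .
\end{equation}
The mean square 4-potential of every beam must fall below its far-field value
by at least this area.

Let $\boldsymbol\xi=\mathbf x-\langle\mathbf x\rangle$ and
$\sigma^2=\langle\boldsymbol\xi^2\rangle$. Free propagation gives
$\sigma^2=\sigma_0^2+\Delta^2(T-T_0)^2$, where $\sigma_0$ is the radius at the
waist $T_0$, and
$\Re\langle\boldsymbol\xi\cdot\hat{\mathbf p}_\perp\rangle=\Delta^2(T-T_0)$.
Eq.~(\ref{dia}) then yields
\begin{equation}
F\leq\min_{\lambda\in\mathbb R}
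\|(\hat{\mathbf p}_\perp-\mathbf P_\perp-\lambda\boldsymbol\xi)\psi\|^2
=\frac{\sigma_0^2\Delta^2}{\sigma^2}.
\end{equation}
Integrating over $T$ and using eq.~(\ref{sumrule}) gives
\begin{equation}\label{chain}
\pi\leq\Gamma\leq\pi\sigma_0\Delta,\qquad
E\geq\sqrt{\mathbf P^2+m_0^2+\left(\frac{\Gamma}{\pi\sigma_0}\right)^2}.
\end{equation}
The bound $\Gamma\geq\pi$ therefore implies the Heisenberg relation
$\sigma_0\Delta\geq1$. It exceeds the integral $\pi/\sigma_0\Delta$ of the
Cram\'er-Rao bound $F\geq1/\sigma^2$ by the factor $\sigma_0\Delta$, which can
be arbitrarily large. For a Hermite-Gaussian mode
$(\Gamma/\pi\sigma_0)^2=2(1+m+n)/w_0^2$, so the energy formula of \cite{DP} is
a case of equality in eq.~(\ref{chain}).

The mean OAM about the centroid is
$\ell=m_0\langle\xi_1U_y-\xi_2U_x\rangle$, where $\mathbf U=(U_x,U_y)$. It
need not be an integer. To bound it, consider the real square integrable
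vector fields
\begin{equation}
\mathbf a=\nabla R,\qquad\mathbf b=m_0R\,(U_y,-U_x),\qquad
\mathbf c=R\,\boldsymbol\xi .
\end{equation}
Their squared norms are $F$, $W$ and $\sigma^2$. Integration by parts gives
$\int\mathbf a\cdot\mathbf c\,d^2x=-1$, and
$\int\mathbf b\cdot\mathbf c\,d^2x=\ell$ by definition. Since
$\int R\nabla R\,d^2x=0$,
\begin{equation}
\int\mathbf a\cdot\mathbf b\,d^2x
=\int R(\partial_1R\,\partial_2S-\partial_2R\,\partial_1S)\,d^2x
=\Im\int\partial_1\bar\psi\,\partial_2\psi\,d^2x=0 .
\end{equation}
The last step is Plancherel's theorem, so it remains valid when vortices are
present. Bessel's inequality for the orthogonal pair $\mathbf a$, $\mathbf b$
now gives
\begin{equation}\label{OAM}
\ell^2\leq W\left(\sigma^2-\frac1F\right)
=-m_0^2\langle U_\mu U^\mu\rangle
\left(\sigma^2-\frac1{\langle V^2\rangle}\right)
\end{equation}
in every cross-section of every beam.

This inequality is optimal. The Gaussian profile proportional to
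$\exp(-a_1x_1^2/2-a_2x_2^2/2+\imath a_3x_1x_2)$ has
\begin{equation}
F=\frac{a_1+a_2}2,\qquad\sigma^2=\frac{a_1+a_2}{2a_1a_2},\qquad
W=a_3^2\sigma^2,\qquad\ell=a_3\frac{a_2-a_1}{2a_1a_2},
\end{equation}
and these values give equality. At fixed $F$ the ratio $\ell^2/W$ takes every
nonnegative value as $a_1/a_2$ varies, and $a_3$ then sets $W$ and the sign of
$\ell$. Equality is thus attained for all $F>0$, $W>0$ and real $\ell$.
Eq.~(\ref{OAM}) implies
$\sigma^2\Delta^2\geq(1/F+\ell^2/W)(F+W)\geq(1+|\ell|)^2$, which also follows
from the divergence theorem of \cite{Vallone}. That theorem involves only the
sum $F+W$, whereas eq.~(\ref{OAM}) separates the roles of the two potentials.

\section*{VII. Summary}

The quantum 4-potential and its scalar counterpart, calculated in \cite{DP}
for Hermite-Gaussian modes, have been studied for beams and packets of
arbitrary shape. The action of the scalar potential is at least $\pi\hbar/4$
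for each direction in which the wave is localized. This gives $\pi\hbar/2$ for
a Bateman-Hillion beam and the Lorentz invariant value $3\pi\hbar/4$ for a
fully localized massive particle. Any excess comes from the nodes of the wave
in complex space-time, and it vanishes exactly when they form a null surface.

For beams the minimum is attained only by Gaussian and spiral profiles. For
packets it is attained, in particular, by the vortex packets (\ref{extremal}).
A wave can therefore carry any amount of OAM at no additional cost in scalar
action. The cost falls on the quantum 4-potential, and eq.~(\ref{OAM}) gives
its least possible value for a beam.

The results concern free scalar particles in pure states. Spin, external
fields and fully localized massless packets have not been treated. The packets
that attain the bound have been characterized by their nodes but have not all
been listed.

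\end{document}
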